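\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Conditions}[theorem]{Conditions}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Local pinching estimates without iteration]{Local pinching estimates for fully nonlinear curvature flows without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Langford and McCoy \cite{LM} recently proved local umbilic, convexity and cylindrical estimates for hypersurfaces moving by one-homogeneous functions of curvature, by means of a localized Huisken--Stampacchia iteration. We give a short proof of these estimates in which the iteration and the Michael--Simon inequality are replaced by one application of the area formula. The pinching functions needed for the various classes of speeds are also constructed directly. The resulting estimates hold on the whole ball on which the hypotheses are made.
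\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When a hypersurface moves with a speed $F$ determined by its principal curvatures, its shape often improves in the regions where $F$ becomes large. For mean curvature flow, this is the content of Huisken's umbilic estimate \cite{Hu84} and of the convexity and cylindrical estimates of Huisken and Sinestrari \cite{HS99,HS09}. Analogous estimates hold for convex speeds \cite{ALM14,AL14}, for arbitrary speeds in two dimensions \cite{An10,ALM15}, and for certain concave speeds \cite{BH17,LL20,Ly22}. Langford \cite{La23} obtained versions for mean curvature flow whose constants depend only on data in a ball, and Langford and McCoy \cite{LM} did the same for the fully nonlinear flows.

The proof in \cite{LM} takes from the literature a pinching function designed for each class of speeds, and bounds it in $L^p$ using a Poincar\'e-type inequality. It then passes to $L^\infty$ through energy estimates for truncations, the Michael--Simon inequality (with a substitute for surfaces), interpolation, and an iteration over both levels and radii. Cheng's recent work on mean curvature flow \cite{Ch26}, which weakens the boundary hypotheses of \cite{La23}, uses the same scheme. There is a different approach by compactness \cite{HK17}, but it is for embedded, noncollapsed mean curvature flows.

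Our main observation is that the passage from $L^p$ to $L^\infty$ can be made in a single step. The position vector is annihilated by the parabolic operator associated with the flow, and so ambient paraboloids can serve as barriers without producing any curvature terms. This gives a maximum principle of Aleksandrov--Bakelman--Pucci type on the moving hypersurface, with a constant depending only on dimension and ellipticity (Lemma \ref{lem:ABP}). A second simplification comes from working with $A/F$, where $A$ is the shape operator. Pinching functions then need not be homogeneous, and for convex or concave speeds it is enough to mollify the quantity to be estimated and add a small quadratic.

Lemma \ref{lem:ABP} is modelled on the Euclidean estimate of Krylov \cite{Kr76} and Tso \cite{Ts85}. Its proof combines contact with paraboloids, as in \cite{Wa13}, with the normal variable used by Brendle \cite{Br21}. The $L^p$ bound is still Huisken's idea of integrating Simons' identity, in the form found in \cite{BH17,La17,La23}; we prove the little that is needed. No lemma of \cite{LM} is used. Beyond standard identities and facts about symmetric functions, the only result we quote is Andrews' invariant cone for inverse-concave speeds, which enters in Section \ref{S:inverse} alone, as it does in \cite{LM}.

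The article is organized as follows. Section \ref{S:prelim} fixes the hypotheses and proves three lemmas. Section \ref{S:convex} contains the main argument and the estimates for convex speeds. Sections \ref{S:surfaces}--\ref{S:Lynch} apply the same argument to surfaces, concave speeds, inverse-concave speeds and Lynch's speeds. Each of Sections \ref{S:convex}--\ref{S:Lynch} proves the theorems in the section of \cite{LM} with the same number. In Section \ref{S:constant} we recover the explicit constant of \cite{LM}. That constant presupposes a lower bound on the data, such as the condition $\Theta V\ge1$ which is stated in \cite{La23} but not repeated in \cite{LM}, and we show that it is false without one. We do not discuss curved ambient spaces, for which \cite{LM} states no theorem.

\section{Preliminaries}\label{S:prelim}

\subsection{Speeds and curvature functions}

Let $n\ge2$ and let $\Gamma\subset\R^n$ be an open, convex, symmetric cone containing the positive cone $\Gamma_+$. An \emph{admissible speed} is a smooth, symmetric, one-homogeneous function $f:\Gamma\to(0,\infty)$ with positive partial derivatives $\dot f^i$ and with $f(1,\dots,1)=n$.\footnote{Positivity of the speed is tacit in \cite{LM}, where one divides by $F$ and takes its fractional powers.} We write $\Gamma_0\Subset\Gamma$ if $\overline\Gamma_0\setminus\{0\}\subset\Gamma$. Since $0\notin\Gamma$, averaging over permutations shows that $\tr z:=z_1+\dots+z_n$ is positive on $\Gamma$. Comparison with the tangent plane at $(1,\dots,1)$ gives $f\ge\tr$ if $f$ is convex, and $f\le\tr$ if $f$ is concave.

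We identify symmetric sets and functions in $\R^n$ with sets and functions in the space $\Sym(n)$ of symmetric matrices which are \emph{invariant} under orthogonal conjugation. This preserves smoothness \cite{Gl63} and convexity \cite{Da57}. At a diagonal matrix with entries $s_i$, an invariant function $\phi$ has derivatives $\dot\phi^{ij}=\dot\phi^i\delta^{ij}$ and
\begin{equation}\label{eq:hessian}
\ddot\phi(E,E)=\sum_{i,j}\ddot\phi^{ij}E_{ii}E_{jj}+\sum_{i\ne j}\frac{\dot\phi^i-\dot\phi^j}{s_i-s_j}E_{ij}^2\,,
\end{equation}
where $\dot\phi^i$ and $\ddot\phi^{ij}$ are derivatives in the eigenvalues, and limits are taken at repeated eigenvalues \cite[Theorem 5.1]{An07}.

A matrix is \emph{cylindrical} if it is a positive multiple of a nonzero orthogonal projection. For $0\le m\le n-1$, let $\mathbf z_m=(0,\dots,0,1,\dots,1)$ have $m$ zeros, and put $c_m:=1/f(\mathbf z_m)$ if $\mathbf z_m\in\Gamma$. Let $\Gamma_{m+1}$ be the cone on which every sum of $m+1$ coordinates is positive. It contains $\mathbf z_k$ precisely when $k\le m$.

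\subsection{The local hypotheses}

Fix $R,\Theta,V>0$, $0<\delta<\lambda$ and $q\ge0$, and put $T:=\frac{R^2}{2n}$. We consider smooth families of immersions $X:M^n\times[0,T)\to\R^{n+1}$ with
\[
\partial_tX=-F\nu\,,\qquad F=f(\kappa_1,\dots,\kappa_n)\,,
\]
where $\kappa_1\le\dots\le\kappa_n$ are the eigenvalues of $A=D\nu$. Their sum is $H$. Subsets of $\R^{n+1}\times\R$ are identified with their preimages in $M\times[0,T)$.

\begin{Conditions}\label{conds}
The flow is properly defined in $\overline B_{\lambda R}\times[0,T)$, meaning that the preimage of $\overline B_{\lambda R}\times[0,t_0]$ is compact for each $t_0<T$. Moreover, writing $\mathcal A:=B_{\lambda R}\setminus B_{(\lambda-\delta)R}$,
\begin{enumerate}
\item on the parabolic boundary, $(\kappa_1,\dots,\kappa_n)$ lies in a cone $\Gamma_0\Subset\Gamma$;
\item $F\le\Theta R^{-1}$ on $B_{\lambda R}\times\{0\}$ and on $\mathcal A\times(0,T)$;
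\item $\displaystyle T\int_{B_{\lambda R}}F^q\,d\mu_0+\frac1{\delta^2}\int_0^T\!\!\int_{\mathcal A}F^q\,d\mu\,dt\le(\Theta R^{-1})^q(VR)^{n+2}$.
\end{enumerate}
\end{Conditions}

We also fix an arbitrary exponent $\beta>0$. In all of the theorems below, the conclusion holds for every $\varepsilon>0$, throughout $B_{\lambda R}\times[0,T)$, with
\begin{equation}\label{eq:constant}
C_\varepsilon=c\,\Theta\,(1+\Theta V)^\beta\,,\qquad c=c(n,f,\Gamma_0,q,\beta,\varepsilon)\,.
\end{equation}

\subsection{The normalized shape operator}

Put $S:=A/F$, with eigenvalues $s_1\le\dots\le s_n$, and $\omega:=\nabla\log F$. Then $f(S)=1$, and condition (1) says that on the parabolic boundary $S$ lies in a compact invariant set $\cK_0\subset\{f=1\}$ determined by $\Gamma_0$. With $\dot F^{ij}:=\dot f^{ij}(S)$, define
\[
\cL:=\dot F^{ij}\nabla_i\nabla_j\,,\qquad \cP:=\partial_t-\cL\,,\qquad \cD:=\cP-2\dot F^{ij}\omega_i\nabla_j\,.
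\]
The standard evolution equations \cite{An94}, in evolving orthonormal frames, are
\[
\partial_td\mu=-FH\,d\mu\,,\qquad \cP F=|A|_F^2F\,,\qquad \cP A_{ij}=|A|_F^2A_{ij}+\ddot f|_A(\nabla_iA,\nabla_jA)\,,
\]
where $|A|_F^2=\dot F^{ij}(A^2)_{ij}$. By homogeneity, $\ddot f|_A=F^{-1}\ddot f|_S$ and $\ddot f|_S(S,\cdot)=0$. Hence $\cD S_{ij}=\ddot f(\nabla_iS,\nabla_jS)$, where from now on all derivatives of curvature functions are evaluated at $S$. For any smooth invariant $\phi$, the chain rule gives
\begin{equation}\label{eq:chain}
\cD\phi(S)=\dot\phi^{ij}\ddot f(\nabla_iS,\nabla_jS)-\dot F^{ij}\ddot\phi(\nabla_iS,\nabla_jS)\,.
\end{equation}

Call a convex invariant function $g:\Sym(n)\to\R$ \emph{compatible} with $f$ if either $f$ is convex and $g$ is nonincreasing, or $f$ is concave and $g$ is nondecreasing.

\begin{lemma}\label{lem:compatible}
Let $g$ be compatible with $f$.
\begin{enumerate}[(i)]
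\item Under Conditions \ref{conds}, $g(S)\le\max_{\cK_0}g$ throughout $\overline B_{\lambda R}\times[0,T)$.
\item On any compact set $\cK\subset\{f=1\}$, $g$ is a uniform limit of smooth invariant functions $\phi$, each of which satisfies $\cD\phi(S)\le-\gamma|\nabla S|^2$ wherever $S\in\cK$, for some $\gamma=\gamma(f,\cK,\phi)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Mollify $g$ with a radial kernel on $\Sym(n)$. The result $\tilde g$ is smooth and compatible, so both terms of \eqref{eq:chain} are nonpositive for $\tilde g$. The maximum principle gives (i) for $\tilde g$, and hence in the limit for $g$.

For (ii), take $\phi(S):=\tilde g(S)+\eta|S\mp LI|^2$, where $L:=\max_{\cK}|S|$, $\eta>0$ is small, and the upper sign is used when $f$ is convex. On $\cK$, the added term has the monotonicity required of a compatible function, and its Hessian is $2\eta$ times the identity. So \eqref{eq:chain} gives $\cD\phi(S)\le-2\eta\dot F^{ij}\langle\nabla_iS,\nabla_jS\rangle$.
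\end{proof}

\subsection{The identities of Codazzi and Simons}

By the Codazzi equation, the tensor
\begin{equation}\label{eq:Codazzi}
U_{kij}:=F^{-1}\nabla_kA_{ij}=\nabla_kS_{ij}+\omega_kS_{ij}
\end{equation}
is totally symmetric. The next lemma is a pointwise form of the computation behind \cite[Proposition 2.7]{La17}; see also \cite{BH17}.

\begin{lemma}\label{lem:Simons}
There is a smooth vector field $Y$, defined wherever $S$ is not cylindrical, with the following property. If $\cK_+\subset\{f=1\}$ is compact and has no cylindrical points, then, with $C=C(\cK_+)$,
\[
|\omega|+|Y|\le C|\nabla S|\quad\text{and}\quad F^2\le\dv Y+C|\nabla S|^2\qquad\text{wherever }S\in\cK_+\,.
\]
\end{lemma}

\begin{proof}
Work in a principal frame. Since $\tr S>0$, a noncylindrical $S$ has two distinct nonzero eigenvalues. So, for $S\in\cK_+$ and any $k$, there is an index $i\ne k$ with $|s_i|\ge C^{-1}$. The equation $U_{kii}=U_{iki}$ reads $s_i\omega_k=\nabla_iS_{ki}-\nabla_kS_{ii}$. Thus $|\omega|+|U|\le C|\nabla S|$.

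Put $Z:=S\otimes S^2-S^2\otimes S$. Then $|Z|^2=\sum_{i,j}s_i^2s_j^2(s_i-s_j)^2$ is positive at noncylindrical points. Simons' identity states that
\[
\nabla_{(i}\nabla_{j)}A_{kl}-\nabla_{(k}\nabla_{l)}A_{ij}=F^3Z_{ijkl}\,,
\]
and contracting it with $Z$ gives $2Z^{ijkl}\nabla_i\nabla_jA_{kl}=F^3|Z|^2$. Therefore $Y^i:=2|Z|^{-2}Z^{ijkl}U_{jkl}$ satisfies $|Y|\le C|U|$ and $|\dv Y-F^2|\le C(|\nabla S|+|\omega|)|U|$.
\end{proof}

\subsection{A maximum principle of Aleksandrov--Bakelman--Pucci type}

\begin{lemma}\label{lem:ABP}
Suppose that $\Omega:=\{(x,t):|X(x,t)|\le r,\ 0\le t\le t_0\}$ is compact and that $\Lambda^{-1}I\le\dot F\le\Lambda I$ on $\Omega$. Let $w$ be continuous on $\Omega$, smooth where it is positive, and nonpositive on the parabolic boundary. Then
\[
\max_\Omega w_+^{n+1}\le C(n,\Lambda)\iint_{\{w>0\}}\big(w+(\cP w)_+\big)^{n+1}\,d\mu\,dt\,.
\]
\end{lemma}

\begin{proof}
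Both sides have the same homogeneity in $w$, so we may assume that $\max w=3$. Let $X_0\in\R^{n+1}$ be the position of a maximum point. For $(x,t)\in\{w>1\}$ and $y\in\R$, define $\Phi(x,y,t):=(\xi,h)\in\R^{n+1}\times\R$ by
\[
\xi:=X-\nabla w+y\nu\,,\qquad h:=w-\tfrac12|X-\xi|^2\,,
\]
and put
\[
N:=I+yA-\nabla^2w\,,\qquad \tau:=\partial_tw-yF\,.
\]
If $\xi$ is frozen at this value, then the function $w_\xi:=w-\frac12|X-\xi|^2$ satisfies
\begin{equation}\label{eq:frozen}
\nabla w_\xi=0\,,\qquad\nabla^2w_\xi=-N\,,\qquad\partial_tw_\xi=\tau\qquad\text{at }(x,t)\,.
\end{equation}
In particular $dh=\tau\,dt+\langle X-\xi,d\xi\rangle$. Also $\partial_y\xi=\nu$, and the tangential part of the spatial derivative of $\xi$ is $N$. So the Jacobian of $\Phi$ with respect to $d\mu\,dy\,dt$ is $|\tau\det N|$.

Let $\Sigma$ be the set where $w>1$, $|y|\le2$, $N\ge0$ and $\tau\ge0$. We claim that $\Phi(\Sigma)$ contains $B_1(X_0)\times(1,2)$. Given $(\xi,h)$ in this product, the compact set $\{w_\xi\ge h\}$ contains the maximum point of $w$ and misses the parabolic boundary. At one of its earliest points $(x,t)$ we have $w_\xi=h$, $\nabla w_\xi=0$, $\nabla^2w_\xi\le0$ and $\partial_tw_\xi\ge0$. The first of these gives $w>1$ and $|X-\xi|\le2$. The first two show that $(\xi,h)=\Phi(x,y,t)$ with $y=\langle\xi-X,\nu\rangle$. By \eqref{eq:frozen}, $(x,y,t)\in\Sigma$, which proves the claim.

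Finally, Euler's identity $\dot F^{ij}A_{ij}=F$ makes the terms containing $y$ cancel in
\[
\tau+\dot F^{ij}N_{ij}=\cP w+\tr\dot F\,.
\]
On $\Sigma$, therefore, $\tau$ and the eigenvalues of $N$ lie between $0$ and $C(w+(\cP w)_+)$. The area formula now gives
\[
|B_1|\le\int_\Sigma\tau\det N\,d\mu\,dy\,dt\le C\iint_{\{w>1\}}\big(w+(\cP w)_+\big)^{n+1}\,d\mu\,dt\,.\qedhere
\]
\end{proof}

\section{Flows by convex speeds}\label{S:convex}

We begin with the two estimates for convex speeds. Recall that $C_\varepsilon$ is given by \eqref{eq:constant}.

\begin{theorem}[Convexity estimate for convex speeds]\label{thm:convexity}
If $f$ is a convex admissible speed, then every flow satisfying Conditions \ref{conds} satisfies
\[
\kappa_1\ge-\varepsilon F-C_\varepsilon R^{-1}\,.
\]
\end{theorem}

\begin{theorem}[Cylindrical estimates for convex speeds]\label{thm:cylindrical}
Let $0\le m\le n-2$ and let $f$ be a convex admissible speed with $\Gamma_{m+1}\subset\Gamma$. Every flow satisfying Conditions \ref{conds} with $\Gamma_0\Subset\Gamma_{m+1}$ satisfies
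\[
\kappa_1+\dots+\kappa_{m+1}-c_mF\ge-\varepsilon F-C_\varepsilon R^{-1}\,.
\]
\end{theorem}

In \cite{LM}, the boundary hypothesis of the second theorem is $\kappa_1+\dots+\kappa_{m+1}\ge\alpha F$ with $\alpha>0$. Since $F\ge H$, this is covered by $\Gamma_0=\{\kappa_1+\dots+\kappa_{m+1}\ge\alpha H>0\}\Subset\Gamma_{m+1}$.

\subsection{From a pinching function to a pinching estimate}

The following proposition holds for any admissible speed, and contains all of the analysis.

\begin{proposition}\label{prop:main}
Assume Conditions \ref{conds}, and suppose that $S$ lies in a compact invariant set $\cK\subset\{f=1\}$ throughout $\overline B_{\lambda R}\times[0,T)$. Let $\varepsilon,\gamma>0$, and let $g$ and $\phi$ be continuous invariant functions, with $\phi$ smooth near $\cK_+:=\cK\cap\{\phi\ge0\}$. Suppose that
\begin{enumerate}[(a)]
\item $\phi<0$ at the cylindrical points of $\cK$, and $\phi>0$ on $\cK\cap\{g\ge\varepsilon\}$;
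\item $u:=\phi(S)$ satisfies $\cD u\le-\gamma|\nabla S|^2+\gamma^{-1}|\nabla u|^2$ wherever $u>0$.
\end{enumerate}
Then, in $B_{\lambda R}\times[0,T)$,
\begin{equation}\label{eq:pinching}
Fg(S)\le\varepsilon F+c\,\Theta(1+\Theta V)^\beta R^{-1}\,,
\end{equation}
where $c$ depends only on $n$, $f$, $\cK$, $g$, $\phi$, $\gamma$, $q$, $\beta$ and $\varepsilon$.
\end{proposition}

\begin{proof}
Rescale the flow parabolically so that $R=\Theta$. Then the bound in condition (2) is $F\le1$, and the right side of condition (3) is $(\Theta V)^{n+2}$. After dividing $\phi$ by a constant and adjusting $\gamma$, we may assume that $u\le1$. Compactness of $\cK$ gives $|A|\le CF$ and $\Lambda^{-1}I\le\dot F\le\Lambda I$, and Lemma \ref{lem:Simons} applies wherever $u\ge0$. For $a\ge q$ and $p\ge3$, consider
\[
W=W_{p,a}:=u_+^pF^a\,.
\]
The constants $C$ below may depend on $a$, but not on $p$.

\smallskip
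\emph{Step 1: a differential inequality.} Work where $u>0$, and put $v:=\log W$. From (b), $|\omega|\le C|\nabla S|$, Young's inequality and $u\le1$, we get
\[
\cP\log u\le-\tfrac\gamma2|\nabla S|^2+C|\nabla\log u|^2\,.
\]
We also have $\cP\log F\le CF^2+C|\nabla S|^2$ and $p\nabla\log u=\nabla v-a\omega$. Hence
\[
\cP v\le CF^2+\big(C-\tfrac{\gamma p}2\big)|\nabla S|^2+\tfrac Cp|\nabla v|^2\,.
\]
Since $\cP W=(\cP v-\dot F^{ij}\nabla_iv\nabla_jv)W$, it follows for all large $p$ that
\begin{equation}\label{eq:PW}
\cP W\le\Big(CF^2-\frac{\gamma p}4|\nabla S|^2-\frac1{2\Lambda}|\nabla v|^2\Big)W\,.
\end{equation}

\smallskip
\emph{Step 2: an integral bound.} Choose $\zeta\in C_c^\infty(B_{\lambda R})$ with $0\le\zeta\le1$, $\zeta=1$ on $B_{(\lambda-\delta)R}$ and $|D\zeta|\le2/(\delta R)$, and put $\psi:=\zeta\circ X$. Since $|\partial_t\psi|\le F|D\zeta|$ and $|H|\le CF$,
\[
\frac d{dt}\int\psi^2W\,d\mu\le\int\psi^2\big(\cP W+\cL W+CF^2W\big)\,d\mu+\int|D\zeta|^2W\,d\mu\,.
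\]
Integration by parts, using $|\nabla\dot F|\le C|\nabla S|$ in the first line and Lemma \ref{lem:Simons} in the second, gives
\begin{align*}
\int\psi^2\cL W\,d\mu&\le C\int\big(\psi|\nabla S|+|D\zeta|\big)\,\psi|\nabla v|\,W\,d\mu\,,\\
\int\psi^2F^2W\,d\mu&\le C\int\big(\psi|\nabla S|+\psi|\nabla v|+|D\zeta|\big)\,\psi|\nabla S|\,W\,d\mu\,.
\end{align*}
(The field $WY$, extended by zero, is $C^1$ because $Y$ is smooth near $\{u\ge0\}$.) Insert \eqref{eq:PW} and these two bounds. By Young's inequality, the last term of \eqref{eq:PW} absorbs every occurrence of $|\nabla v|$, and we are left with
\[
\frac d{dt}\int\psi^2W\,d\mu\le\Big(C-\frac{\gamma p}4\Big)\int\psi^2|\nabla S|^2W\,d\mu+\frac C{\delta^2R^2}\int_{\mathcal A}W\,d\mu\,.
\]
For large $p$ the first term on the right can be dropped. At $t=0$ and on $\mathcal A$ we have $W\le F^q$. Integrating twice in time and using condition (3), we conclude that for each $a\ge q$ and all sufficiently large $p$,
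\begin{equation}\label{eq:integral}
\int_0^T\!\!\int_{B_{(\lambda-\delta)R}}W_{p,a}\,d\mu\,dt\le C(\Theta V)^{n+2}\,.
\end{equation}

\smallskip
\emph{Step 3: the pointwise bound.} Take $a:=\max\{q,2/\beta\}$. Fix $p$ so large that \eqref{eq:PW} holds for $W=W_{p,a}$ and \eqref{eq:integral} holds for
\[
W_{(n+1)p,\,(n+1)(a+2)}=(F^2W)^{n+1}\,.
\]
The function $w:=W-1$ is nonpositive at $t=0$ and on $\mathcal A$. Where $w>0$ we have $F>1$, and so $w+(\cP w)_+\le CF^2W$ by \eqref{eq:PW}. Apply Lemma \ref{lem:ABP} with $r=(\lambda-\delta)R$ and any $t_0<T$. Together with \eqref{eq:integral}, it gives
\[
u_+^pF^a\le1+C(\Theta V)^{\frac{n+2}{n+1}}\le C(1+\Theta V)^2\qquad\text{in }B_{\lambda R}\times[0,T)\,.
\]
By (a), $\phi$ has a positive lower bound on the compact set $\cK\cap\{g\ge\varepsilon\}$. Hence $F\le c(1+\Theta V)^\beta$ wherever $g(S)\ge\varepsilon$. As $g$ is bounded on $\cK$, this proves \eqref{eq:pinching}.
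\end{proof}

\begin{corollary}\label{cor:main}
Let the flow and $\cK$ be as in Proposition \ref{prop:main}. If $g$ is compatible with $f$ and nonpositive at the cylindrical points of $\cK$, then \eqref{eq:pinching} holds for every $\varepsilon>0$, with $c=c(n,f,\cK,g,q,\beta,\varepsilon)$.
\end{corollary}

\begin{proof}
Use Lemma \ref{lem:compatible}(ii) to choose $\phi$ within $\varepsilon/4$ of $g-\varepsilon/2$ on $\cK$.
\end{proof}

\subsection{Proof of the convexity estimate}

Let $\mathcal C$ be the set of sums $Q+P$, where $Q$ lies in the convex hull of $\cK_0$ and $P$ is nonnegative definite. It is closed, convex and invariant. It lies in $\Gamma$, because $\Gamma$ is an open convex cone containing $\Gamma_+$. The distance to $\mathcal C$ is convex and nonincreasing, so Lemma \ref{lem:compatible}(i) shows that $S$ remains in $\cK:=\mathcal C\cap\{f=1\}$. This set is compact, since its elements satisfy $\tr P\le\tr(Q+P)\le f(Q+P)=1$.

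The function $g(S):=-s_1$ is convex, nonincreasing, and nonpositive at cylindrical points. Theorem \ref{thm:convexity} follows from Corollary \ref{cor:main}.\qed

\subsection{Proof of the cylindrical estimates}

Restrict $f$ to $\Gamma_{m+1}$ and construct $\cK\subset\Gamma_{m+1}$ as above. The cylindrical points of $\cK$ have eigenvalues $c_k\mathbf z_k$ with $k\le m$. The function
\[
g(S):=c_m-(s_1+\dots+s_{m+1})
\]
is convex and nonincreasing, and $g(c_k\mathbf z_k)=c_m-(m+1-k)c_k$.

Consider the $m+1-k$ permutations of $\mathbf z_m$ which have ones in the last $n-m-1$ places and in one of the places $k+1,\dots,m+1$. Their sum dominates $\mathbf z_k$. Since $f$ is monotone and subadditive, $f(\mathbf z_k)\le(m+1-k)f(\mathbf z_m)$, which says that $g(c_k\mathbf z_k)\le0$. Theorem \ref{thm:cylindrical} follows from Corollary \ref{cor:main}.\qed

\section{Flows of surfaces by general speeds}\label{S:surfaces}

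When $n=2$, no sign is needed on the second derivatives of the speed, as Andrews discovered \cite{An10}; see also \cite{ALM15}.

\begin{theorem}[Convexity and umbilic estimates for surfaces]\label{thm:surfaces}
Let $n=2$ and let $f$ be any admissible speed. Every flow satisfying Conditions \ref{conds} satisfies
\[
\kappa_1\ge-\varepsilon F-C_\varepsilon R^{-1}\,.
\]
If $\Gamma=\Gamma_+$, it also satisfies
\[
\kappa_2-\kappa_1\le\varepsilon F+C_\varepsilon R^{-1}\,.
\]
\end{theorem}

The boundary hypotheses of \cite{LM} correspond to $\Gamma_0=\{\kappa_1/\kappa_2\ge-\alpha^{-1}\}$ and $\Gamma_0=\{\kappa_1/\kappa_2\ge\alpha\}$. In the first case $\Gamma_0\Subset\Gamma$ is understood, since the ellipticity constants in \cite{LM} are taken over this cone.

\subsection{Proof of the estimates for surfaces}

On $\{f=1\}$ we have $(s_1,s_2)=(r,1)/f(r,1)$, where $r=s_1/s_2$ ranges over an interval with right endpoint $1$. Since $ds_1/dr=\dot f^2(r,1)/f(r,1)^2>0$, the eigenvalue $s_1$ increases with $r$ and reaches $\frac12$ only at the umbilic point. Where $s_1<\frac12$ the eigenvalues are smooth, and \eqref{eq:hessian} and \eqref{eq:chain} give, in a principal frame,
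\[
\cD s_1=\ddot f^{ij}\nabla_1s_i\nabla_1s_j+\frac{2\dot f^2}{s_2-s_1}\sum_k(\nabla_kS_{12})^2\,.
\]
Differentiating $f(S)=1$ gives $\dot f^1\nabla s_1+\dot f^2\nabla s_2=0$. Moreover,
\[
|\nabla S|^2=|\nabla s_1|^2+|\nabla s_2|^2+2\sum_k(\nabla_kS_{12})^2\,.
\]
So, for $S$ in any compact subset of $\{f=1,\ s_1<\frac12\}$, there is $\gamma>0$ such that
\begin{equation}\label{eq:surfaces}
\cD(-s_1)\le-\gamma|\nabla S|^2+\gamma^{-1}|\nabla s_1|^2\,.
\end{equation}

A new interior minimum of $s_1$ cannot be umbilic. Hence \eqref{eq:surfaces} and the maximum principle keep $S$ in the compact set $\cK:=\{f=1,\ s_1\ge\min_{\cK_0}s_1\}$. For any $b<\frac12$, the function $\phi:=b-s_1$ satisfies hypothesis (b) of Proposition \ref{prop:main}, again by \eqref{eq:surfaces}.

For the convexity estimate, take $g:=-s_1$ and $b:=-\varepsilon/2$. For the umbilic estimate, take $g:=s_2-s_1$, and take $b$ so close to $\frac12$ that $g<\varepsilon$ on $\cK\cap\{s_1\ge b\}$; here the only cylindrical point of $\cK$ is the umbilic one. Hypothesis (a) holds in both cases.\qed

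\section{Flows by concave speeds}\label{S:concave}

\begin{theorem}[Cylindrical estimates for concave speeds]\label{thm:concave}
Let $0\le m\le n-1$ and let $f$ be a concave admissible speed which vanishes on $\partial\Gamma$, where $\mathbf z_m\in\Gamma\subset\Gamma_{m+1}$. Every flow satisfying Conditions \ref{conds} satisfies
\[
\max\Big\{\kappa_n,\frac H{n-m}\Big\}-c_mF\le\varepsilon F+C_\varepsilon R^{-1}\,.
\]
\end{theorem}

If $\mathbf z_m\notin\Gamma$, then $\mathbf z_m\in\partial\Gamma$, so $c_m=\infty$ and there is nothing to prove. Because $f$ vanishes on $\partial\Gamma$, the set $\{f=1,\ |S|\le L\}$ is compact for every $L$. In particular, the boundary hypothesis $F\ge\alpha(H+|A|)$ of \cite{LM} implies condition (1).

\subsection{Proof of the cylindrical estimates}\label{SS:concave}

The function $s_n$ is compatible with $f$, so it is bounded above by Lemma \ref{lem:compatible}(i). Since $\tr S>0$, this bounds $|S|$. Thus $S$ remains in a compact set $\cK=\{f=1,\ |S|\le L\}$, whose cylindrical points have eigenvalues $c_k\mathbf z_k$ with $k\le m$.

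For such $k$, monotonicity of $f$ gives $c_k\le c_m$. The vector $\mathbf z_k/(n-k)$ is an average of permutations of $\mathbf z_m/(n-m)$, so concavity gives $(n-k)c_k\le(n-m)c_m$. Corollary \ref{cor:main} therefore applies to $g(S):=\max\{s_n,\frac1{n-m}\tr S\}-c_m$.\qed

\section{Flows of convex hypersurfaces by concave, inverse-concave speeds}\label{S:inverse}

A speed on $\Gamma_+$ is \emph{inverse-concave} if $z\mapsto f(z_1^{-1},\dots,z_n^{-1})^{-1}$ is concave. Andrews proved that, for a concave and inverse-concave admissible speed, an inequality $\kappa_1\ge\alpha H$ with $0<\alpha<\frac1n$ propagates from the parabolic boundary to the interior \cite[Theorems 3.2 and 4.1]{An07}. His argument takes place at a first interior point of contact, so it applies to properly defined flows.

\begin{theorem}[Umbilic estimate for inverse-concave speeds]
Let $f$ be a concave, inverse-concave admissible speed on $\Gamma=\Gamma_+$. Every flow satisfying Conditions \ref{conds} satisfies
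\[
\kappa_1-\tfrac1nF\ge-\varepsilon F-C_\varepsilon R^{-1}\,.
\]
\end{theorem}

\begin{proof}
By Andrews' result, $S$ remains in a compact set $\cK=\{f=1,\ s_1\ge\alpha\tr S\}$, whose only cylindrical point is $\frac1nI$. Apply Corollary \ref{cor:main} to $g(S):=(n-1)(s_n-\frac1n)$. Since $1\le\tr S\le s_1+(n-1)s_n$, we have $\frac1n-s_1\le g(S)$.
\end{proof}

\section{Flows by Lynch's speeds}\label{S:Lynch}

Let $f_1$ be an admissible speed which is strictly concave in nonradial directions and vanishes on $\partial\Gamma$. Put $\theta:=\tr/f_1\ge1$. For $0<\rho\le1$, Lynch \cite{Ly22} introduced the speed
\[
f_\rho:=\Big(\frac\rho{f_1}+\frac{1-\rho}{\tr}\Big)^{-1}=\frac{\tr}{1+\rho(\theta-1)}\,.
\]
As a weighted harmonic mean of $f_1$ and $\tr$, it is admissible and concave, and it vanishes on $\partial\Gamma$.

We note that $\{\theta\le b\}\Subset\Gamma$ for every $b$. Indeed, suppose that some nonzero $z\in\overline\Gamma$ had trace zero. Its permutations would sum to zero, so $-z\in\overline\Gamma$. Then $f_1$ would be positive and concave, hence constant, on the line $(1,\dots,1)+\R z$, contradicting strict concavity. Thus $|z|\le C\tr z$ on $\Gamma$, and so $|z|\le Cbf_1(z)$ on $\{\theta\le b\}$.

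It follows that the boundary hypothesis $F\ge\alpha H$ of \cite{LM} implies condition (1), with $\Gamma_0$ depending on $f_1$, $\rho$ and $\alpha$. The area hypothesis used there is condition (3) with $q=0$. The cylindrical estimate of \cite{LM} for $f_\rho$ is therefore contained in Theorem \ref{thm:concave}, and only the convexity estimate remains.

\begin{theorem}[Convexity estimate for Lynch's speeds]\label{thm:Lynch}
There is $\rho_0=\rho_0(n,f_1)>0$ such that, if $f=f_\rho$ with $0<\rho\le\rho_0$, then every flow satisfying Conditions \ref{conds} satisfies
\[
\kappa_1\ge-\varepsilon F-C_\varepsilon R^{-1}\,.
\]
\end{theorem}

\subsection{Proof of the convexity estimate}

We use Lynch's idea that, on a cone which does not depend on $\rho$, the term containing $\ddot f$ is small enough to be absorbed. We apply it to a smooth function in place of $\kappa_1$.

Let $\theta_0$ be the largest of the finitely many values of $\theta$ at cylindrical points of $\Gamma$. Fix a smooth function $h:\R\to\R$ with $h=0$ on $[0,\infty)$ and $h'''<0$ on $(-\infty,0)$. Then $h$ is convex and nonincreasing, it is positive on $(-\infty,0)$, and $h'$ is concave. Put $\chi(S):=\sum_ih(s_i)$.

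\begin{lemma}\label{lem:Lynch}
If $\rho\le\rho_0(n,f_1)$, then $\cD\chi(S)\le0$ wherever $\theta(S)\le\theta_0+2$.
\end{lemma}

\begin{proof}
Here constants depend only on $n$ and $f_1$. Since $\tr S=1+\rho(\theta-1)$ lies between $1$ and $\theta_0+2$, the matrix $S$ lies in a compact subset of $\Gamma$ which is independent of $\rho$. So $|S|\le L$ and $|\dot f-I|+|\ddot f|\le C\rho$. In particular, $\dot f\ge\frac12I$ for small $\rho$.

Work in a principal frame, and put $d_i^2:=\sum_{j,k}(\nabla_kS_{ij})^2$ and $U_i:=F^{-1}\nabla_iA$. The difference quotients of $h'$ are nonnegative. If $s_i<0$, concavity of $h'$ gives
\[
\frac{h'(s_j)-h'(s_i)}{s_j-s_i}\ge\frac{h'(L)-h'(s_i)}{L-s_i}\ge\frac{|h'(s_i)|}{2L}\qquad\text{for all }j\,,
\]
where the left side means $h''(s_i)$ if $s_j=s_i$. Since $\ddot f(\nabla_iS,\nabla_iS)=\ddot f(U_i,U_i)$, we obtain from \eqref{eq:hessian} and \eqref{eq:chain} that
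\[
\cD\chi(S)\le\sum_{i:\,s_i<0}|h'(s_i)|\Big(C\rho|U_i|^2-\frac{d_i^2}{4L}\Big)\,.
\]

It suffices to show that $|U_i|\le Cd_i$ when $s_i<0$. For $j\ne i$, \eqref{eq:Codazzi} gives $U_{ijk}=U_{ikj}=\nabla_kS_{ij}$. This controls every component of $U_i$ except $U_{iii}$. For that one, \eqref{eq:Codazzi} and $\omega_i=\sum_j\dot f^jU_{ijj}$ give
\[
(1-s_i\dot f^i)U_{iii}=\nabla_iS_{ii}+s_i\sum_{j\ne i}\dot f^jU_{ijj}\,,
\]
and $1-s_i\dot f^i\ge1$.
\end{proof}

Now fix $\rho\le\rho_0$ and $\varepsilon>0$. As in Section \ref{SS:concave}, $S$ remains in a compact invariant set $\cK\subset\{f=1\}$. On $\cK$, $\theta$ agrees with $1+\rho^{-1}(\tr S-1)$, which is compatible with $f$. Lemma \ref{lem:compatible}(ii) therefore provides a smooth $\phi_1$, within $\frac12$ of $\theta-\theta_0-1$ on $\cK$, with $\cD\phi_1(S)\le-\gamma_1|\nabla S|^2$. For a large constant $b$, put
\[
\phi:=\chi+e^{b\phi_1}-h(-\varepsilon)\,,\qquad\text{so that}\qquad\cD\phi(S)\le\cD\chi(S)-b\gamma_1e^{b\phi_1}|\nabla S|^2\,.
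\]
Where $\theta\le\theta_0+2$, we have $\cD\chi(S)\le0$ by Lemma \ref{lem:Lynch}. Elsewhere in $\cK$ we have $\phi_1>0$, while $\cD\chi(S)\le C|\nabla S|^2$ by \eqref{eq:chain}, with $C$ independent of $b$. So hypothesis (b) of Proposition \ref{prop:main} holds once $b\gamma_1>C$.

At the cylindrical points of $\cK$ we have $\phi\le e^{-b/2}-h(-\varepsilon)$, which is negative for large $b$. Where $s_1\le-\varepsilon$ we have $\phi>0$. Thus hypothesis (a) holds with $g=-s_1$, and Theorem \ref{thm:Lynch} follows.\qed

\section{The form of the constant}\label{S:constant}

The estimates of \cite{LM} are asserted on the smaller ball $B_{(\lambda-\delta)\vartheta R}$, where $0<\vartheta<1$. For Lynch's speeds the form of the constant is not specified. In the other cases $q>0$, and the constant is
\begin{equation}\label{eq:LM}
c\,\Theta\Big(\frac{\Theta V}{1-\vartheta}\Big)^{2/q}\,.
\end{equation}
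If $\Theta V\ge1-\vartheta$, and in particular under the assumption $\Theta V\ge1$ of \cite{La23}, then $1+\Theta V\le2\Theta V/(1-\vartheta)$. So \eqref{eq:constant} with $\beta=2/q$ gives \eqref{eq:LM}, on all of $B_{\lambda R}$.

Without a lower bound for $\Theta V$, the constant \eqref{eq:LM} is too small. Consider the mean curvature flow of a closed hypersurface $M_0\subset B_1$ which has $H>0$ everywhere and $\kappa_1<0$ somewhere. For small $R$, take
\[
\lambda=\frac2R\,,\qquad\delta=\frac1R\,,\qquad\Theta=R\max_{M_0}H\,,\qquad V^{n+2}=\frac{|M_0|}{2nR^n}\,,
\]
and fix $\vartheta$ with $M_0\subset B_\vartheta$. The flow does not meet $\mathcal A$, and Conditions \ref{conds} hold with a convex cone $\Gamma_0$ independent of $R$. As $R\to0$, the ratio $\Theta/R$ is constant, while $(\Theta V)^{n+2}=O(R^2)$. A convexity estimate with the constant \eqref{eq:LM} would then give $\kappa_1\ge-\varepsilon H$ on $M_0$ for every $\varepsilon>0$, which is false. The constant \eqref{eq:constant} is valid for all values of $\Theta V$.

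\end{document}
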